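\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\vn}[1]{\Vert #1\Vert_v}

\begin{document}

\title{\sc A short proof of the characterization of Hilbert isometries on cones in JBW-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens, Roelands and Wortel showed that a bijective Hilbert's metric isometry between the cones of two JBW-algebras is a projectivity, possibly composed with the inversion. We give a short self-contained proof. After the usual linearization, an identity for two projections attaches a sign to each element with finite spectrum. One sign then serves for all elements, because a product of two nonzero polynomials is nonzero. We need no theorem of Dye type, no structure theory, no preservation of commutativity and no chains of projections. The argument also gives the extension to unital JB-algebras due to Roelands and Wortel.
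\end{abstract}

\section{Introduction}

Hilbert's metric was first defined, by means of cross-ratios, on bounded convex domains. Birkhoff \cite{Bi} recast it as a distance between the rays in the interior $A_+^\circ$ of a cone, given by
\[
d_H(\ol a,\ol b)=\log\big(M(a/b)M(b/a)\big),\qquad\text{where } M(a/b)=\inf\{\beta>0\colon a\le\beta b\}.
\]
Linear order isomorphisms visibly preserve this distance, and the isometries they induce are called projectivities. The cone of a JB-algebra has one more evident isometry, the inversion $a\mapsto a^{-1}$. In finite dimensions Walsh \cite{Wa} proved that only the cones of Euclidean Jordan algebras can have isometries other than projectivities.

That projectivities and the inversion account for all isometries was shown by Moln\'ar \cite{Mol} for the operators on a complex Hilbert space of dimension at least three, by Bosch\'e \cite{Bo} for Euclidean Jordan algebras, and by Lemmens, Roelands and Wortel \cite{LRW} for JBW-algebras. The purpose of this paper is to give an elementary proof of the last result.

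We know of three earlier proofs. Each passes from an isometry to a linear map $S$ between the quotients of the algebras by their units, which preserves the diameter of the spectrum. The task is then to show that $S$ or $-S$ comes from a Jordan isomorphism.

In \cite{LRW} one first shows that $S$ respects operator commutativity of projections, and deduces that every decomposition of the unit into three projections carries a sign. Neighbouring decompositions are compared using Gromov products, and any two are joined by a chain, which is constructed with the help of real von Neumann algebras \cite[Lemma 4.10]{LRW}. The Jordan isomorphism is then supplied by the Bunce--Wright version of Dye's theorem \cite{BW}, together with a separate analysis of the type $I_2$ summand. Roelands and Wortel \cite{RW} classified all such linear maps $S$ on unital JB-algebras, extending a theorem of Hamhalter \cite{Ham}. They study the faces of the dual ball, and again finish with \cite{BW} and the type $I_2$ analysis. The proof closest to ours is the recent one of Hatori \cite{Hat}, which is part of a study of local isometries. He replaces these last two ingredients by a square-preserving lift of $S$. To obtain the common sign that the lift requires, he shows that $S$ preserves the Lie triple product, recovers Peirce spaces and operator commutativity from it, and reproves the chain lemma.

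Our contribution is to replace all of this work on the sign by two short arguments. First, the norm alone forces $S$ or $-S$ to respect a given finite family of orthogonal projections (Lemma \ref{l:local}). Second, the compatibility of $\pm S$ with the square of an element is a polynomial condition on that element, so a single sign works throughout (Proposition \ref{p:sign}). Different families of projections never have to be compared. As only the norm is used, we also recover the linear theorem of \cite{RW}, whereas the reconstruction in \cite{Hat} assumes in addition that the Lie triple product is preserved.

The remaining steps are known, and we prove them in full so that the whole argument is on view. The linearization is \cite[Theorem 2.17]{LRW}. It follows \cite{Mol,Bo,HM} and rests on the reflection proof of the Mazur--Ulam theorem \cite{Va}. The extreme points in Lemma \ref{l:ext} were found in \cite[Proposition 2.2]{Ham} and \cite[Lemma 4.1]{LRW}. The plan of Lemma \ref{l:lift}, which arranges compatibility with squares first and derives additivity from it, is due to Hatori \cite{Hat}. Comparing $T(a^2)$ with $(Ta)^2$ modulo the unit and $Ta$, for a linear map $T$, is also familiar from the theory of commutativity preservers \cite{Br}.

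Section \ref{sec:prelim} lists the textbook facts that we use and carries out the linearization. Section \ref{sec:hilbert} classifies the linear maps, proves the following theorem, and ends with its extension to JB-algebras. We write $\ol M_+^\circ$ for the set of rays in $M_+^\circ$, and $U_b$ for the quadratic representation of $b$.

\begin{theorem}[Lemmens, Roelands, Wortel]\label{t:main}
Let $M$ and $N$ be JBW-algebras. The bijective Hilbert's metric isometries $f\colon\ol M_+^\circ\to\ol N_+^\circ$ are precisely the maps
\begin{equation}\label{e:main}
f(\ol a)=\ol{U_bJ(a^\eps)}\qquad(a\in M_+^\circ)
\end{equation}
with $\eps\in\{-1,1\}$, $b\in N_+^\circ$, and $J\colon M\to N$ a Jordan isomorphism. In any such representation $b$ lies on the ray $f(\ol e)^{1/2}$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

The facts recalled in the first subsection can be found in \cite{AS,HO}.

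\subsection{JB-algebras}

A \emph{JB-algebra} is a real Jordan algebra $(A,\circ)$ with a complete norm such that $\|a\circ b\|\le\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\le\|a^2+b^2\|$. All our algebras have a unit $e\neq0$, and we call the elements of $\R e$ \emph{scalars}. The closed subalgebra generated by $a$ and $e$ is isometrically isomorphic to $C(\sigma(a))$, where $\sigma(a)$ is the spectrum of $a$. The squares form a cone $A_+$, which consists of the elements with nonnegative spectrum and makes $A$ an order unit space. Its interior $A_+^\circ$ consists of the elements with strictly positive spectrum. A Jordan isomorphism preserves the unit, the order and the norm, and commutes with the functional calculus.

The \emph{quadratic representation} is given by $U_ab=2a\circ(a\circ b)-a^2\circ b$. For $a,b\in A_+^\circ$ the map $U_a$ is a linear order automorphism with inverse $U_{a^{-1}}$, and
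\begin{equation}\label{e:U}
(U_ab)^{-1}=U_{a^{-1}}b^{-1},\qquad (U_ab)^2=U_aU_b(a^2).
\end{equation}

A \emph{projection} is an element $p=p^2$. It is \emph{nontrivial} if $p\neq0,e$, and we put $p^\perp=e-p$. Projections $p,q$ are \emph{orthogonal}, written $p\perp q$, if $p\circ q=0$, or equivalently if $p+q$ is a projection. An element with finite spectrum has the form $\sum_{i=1}^n\lambda_ip_i$, where the $p_i$ are nonzero pairwise orthogonal projections with sum $e$.

A \emph{JBW-algebra} is a JB-algebra that is a dual Banach space. The only special property of these algebras that we use is a consequence of the spectral theorem: \emph{the elements with finite spectrum are norm dense}.

We write $[a]$ for the class of $a$ in $[A]=A/\R e$, and equip $[A]$ with the \emph{variation norm}
\begin{equation}\label{e:var}
\vn{[a]}=\vn a=\max\sigma(a)-\min\sigma(a)=2\inf_{t\in\R}\|a-te\|.
\end{equation}
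Its closed unit ball is $\{[a]\colon 0\le a\le e\}$. The formula $\exp[a]=\ol{\exp a}$ defines a bijection from $[A]$ onto $\ol A_+^\circ$, whose inverse we denote by $\log$.

\subsection{Hilbert's metric on cones in JB-algebras}

Let $a,b\in A_+^\circ$. The order automorphism $U_{b^{-1/2}}$ preserves $d_H$ and sends $b$ to $e$. Since $M(c/e)=\max\sigma(c)$ and $M(e/c)=1/\min\sigma(c)$ for $c\in A_+^\circ$, we get
\begin{equation}\label{e:dist}
d_H(\ol a,\ol b)=\vn{\log U_{b^{-1/2}}a}.
\end{equation}
By \eqref{e:U}, inverting both $a$ and $b$ only changes the sign of this logarithm. So the inversion is an isometry.

For $x,y\in A$, expanding the exponentials gives $U_{\exp(-ty/2)}\exp(tx)=e+t(x-y)+O(t^2)$ as $t\to0$. The logarithm of this element is $t(x-y)+O(t^2)$, and therefore
\begin{equation}\label{e:tangent}
\lim_{t\downarrow0}t^{-1}d_H(\exp[tx],\exp[ty])=\vn{x-y}.
\end{equation}

\subsection{Reflections and linearization}

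For $c\in A_+^\circ$ put $s_c(\ol a)=\ol{U_ca^{-1}}$. This is an involutive isometry of $\ol A_+^\circ$ that fixes $\ol c$ and interchanges $\ol e$ and $\ol{c^2}$. By \eqref{e:U} we have $U_{a^{-1/2}}U_ca^{-1}=(U_{a^{-1/2}}c)^2$, so \eqref{e:dist} gives
\begin{equation}\label{e:double}
d_H(s_c(\ol a),\ol a)=2d_H(\ol c,\ol a).
\end{equation}
In particular, $\ol c$ is the only fixed point of $s_c$.

\begin{proposition}\label{p:linear}
Let $A$ and $B$ be JB-algebras, and let $f\colon\ol A_+^\circ\to\ol B_+^\circ$ be a bijective isometry with $f(\ol e)=\ol e$. Then $S=\log\circ f\circ\exp\colon[A]\to[B]$ is a bijective linear isometry.
\end{proposition}

\begin{proof}
Fix $c\in A_+^\circ$, and let $G$ be the group of bijective isometries of $\ol A_+^\circ$ that fix $\ol e$ and $\ol{c^2}$. The number $\delta=\sup_{g\in G}d_H(g\ol c,\ol c)$ is at most $2d_H(\ol c,\ol e)$. If $g\in G$, then $g'=g^{-1}s_cgs_c\in G$, and \eqref{e:double} yields
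\[
d_H(g'\ol c,\ol c)=d_H(s_cg\ol c,g\ol c)=2d_H(g\ol c,\ol c).
\]
Hence $2\delta\le\delta$, so every element of $G$ fixes $\ol c$.

Choose $b\in B_+^\circ$ with $\ol{b^2}=f(\ol{c^2})$. Then $f^{-1}s_bfs_c$ belongs to $G$ and thus fixes $\ol c$. This says that $s_b$ fixes $f(\ol c)$, so $f(\ol c)=\ol b$. As $c$ was arbitrary, $S[2x]=2S[x]$ for all $x\in A$. Consequently $\exp(tS[x])=f(\exp[tx])$ for $t=2^{-n}$, $n\ge1$. Taking the limit \eqref{e:tangent} along these values of $t$ in both algebras gives $\vn{S[x]-S[y]}=\vn{x-y}$. So $S$ is a bijective isometry between real normed spaces that fixes $0$, and such a map is linear by the Mazur--Ulam theorem.
\end{proof}

\section{Hilbert's metric isometries of JBW-algebras}\label{sec:hilbert}

Throughout this section $M$ and $N$ are JBW-algebras, and $S\colon[M]\to[N]$ is an arbitrary bijective linear isometry for the variation norms. If $\eps S$ is induced by a Jordan isomorphism $J$, then $b=Ja$ satisfies the following condition for each $a\in M$.

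\begin{definition}
Let $\eps\in\{-1,1\}$. An element $a\in M$ \emph{has sign $\eps$} if there exists $b\in N$ with
\[
[b]=\eps S[a]\qquad\text{and}\qquad[b^2]=\eps S[a^2].
\]
\end{definition}

An element may have both signs, as the scalars do. We will show that each element with finite spectrum has a sign, that all elements have a sign in common, and that this is enough to produce $J$.

\subsection{Orthogonal projections}

\begin{lemma}\label{l:ext}
Let $A$ be a JB-algebra. A class of norm one in $[A]$ is an extreme point of the unit ball if and only if it contains a projection.
\end{lemma}

\begin{proof}
Take the representative $a$ with $\min\sigma(a)=0$ and $\max\sigma(a)=1$. The class contains a projection exactly when $a=a^2$. If $a\ne a^2$, then $h=a-a^2$ is not a scalar, since $h\neq0$ and $0\in\sigma(h)$. As $0\le a\pm h\le e$, the point $[a]$ is not extreme.

Now let $a=a^2$, and suppose that $\frac12(x+y)=a+te$ with $0\le x,y\le e$. Taking spectra gives $\{t,1+t\}\subseteq[0,1]$, so $t=0$. Then
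\[
0\le\tfrac14(x-y)^2=\tfrac12(x^2+y^2)-a^2\le\tfrac12(x+y)-a=0.
\]
Thus $x=y$, and $[a]$ is extreme.
\end{proof}

The next proof uses the classical identity
\begin{equation}\label{e:two}
(q+r-e)^2+(q-r)^2=e
\end{equation}
for two arbitrary projections $q$ and $r$ (compare \cite{Da}), which is checked by expanding the squares.

\begin{lemma}\label{l:local}
Every element of $M$ with finite spectrum has a sign.
\end{lemma}

\begin{proof}
We may assume that $a=\sum_{i=1}^n\lambda_ip_i$, where $n\ge2$ and the $p_i$ are nontrivial pairwise orthogonal projections. Since $S$ preserves extreme points, Lemma \ref{l:ext} provides projections $q_i\in N$ with $S[p_i]=[q_i]$. For $i\neq j$ we have
\begin{equation}\label{e:far}
\vn{q_i-q_j}=\vn{p_i-p_j}=2.
\end{equation}
As $-e\le q_i-q_j\le e$, it follows that $1\in\sigma(q_i-q_j)$. Hence $1\in\sigma(q_i+q_j)$ by \eqref{e:two}.

On the other hand, $p_i+p_j$ is a projection. By Lemma \ref{l:ext} (or trivially, if $p_i+p_j=e$) we can write $q_i+q_j=r+te$ with $r$ a projection and $t\in\R$. Then $1\in\{t,t+1\}$. If $t=0$, then $q_i+q_j=r$, and if $t=1$, then $q_i^\perp+q_j^\perp=r^\perp$. Thus
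\begin{equation}\label{e:alt}
q_i\perp q_j\qquad\text{or}\qquad q_i^\perp\perp q_j^\perp\qquad(i\neq j).
\end{equation}

Replacing $S$ by $-S$ replaces every $q_i$ by $q_i^\perp$. We can therefore choose $\eps$, and rename the projections, so that $\eps S[p_i]=[q_i]$ for all $i$ and $q_1\perp q_2$. For distinct $i,j,k$ it is impossible that both $q_i\perp q_j$ and $q_i^\perp\perp q_k^\perp$. Indeed, this would give $q_j\le q_i^\perp\le q_k$, hence $0\le q_k-q_j\le e$, contrary to \eqref{e:far}. So by \eqref{e:alt}, a $q_i$ that is orthogonal to one of the others is orthogonal to all of them. This applies to $q_1$, and then to every $q_i$. Now $b=\sum_i\lambda_iq_i$ has square $\sum_i\lambda_i^2q_i$, which shows that $a$ has sign $\eps$.
\end{proof}

\subsection{A common sign}

\begin{proposition}\label{p:sign}
There exists $\eps\in\{-1,1\}$ such that every element of $M$ has sign $\eps$.
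\end{proposition}

\begin{proof}
Fix a state $\omega$ of $N$, and let $Ta$ be the representative of $S[a]$ on which $\omega$ vanishes. The map $T\colon M\to N$ is linear. It is also bounded, because $\min\sigma(Ta)\le0\le\max\sigma(Ta)$ gives $\|Ta\|\le\vn{Ta}=\vn a\le2\|a\|$. Define continuous quadratic maps $Q_\eps\colon M\to[N]$ by
\[
Q_\eps(a)=\eps S[a^2]-[(Ta)^2].
\]
The representatives of $\eps S[a]$ are the elements $b=\eps(Ta+te)$ with $t\in\R$, and for these $[b^2]=[(Ta)^2]+2tS[a]$. So $a$ has sign $\eps$ if and only if $Q_\eps(a)\in\R S[a]$. Since $S[a]=0$ only for scalars, which have both signs, we conclude that
\[
a\text{ has sign }\eps\quad\Longleftrightarrow\quad Q_\eps(a)\text{ and }S[a]\text{ are linearly dependent.}
\]

Suppose that for each $\eps\in\{-1,1\}$ some $a_\eps\in M$ fails to have sign $\eps$. By the Hahn--Banach theorem there are bounded functionals $\varphi_\eps,\psi_\eps$ on $[N]$ such that the determinant
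\[
P_\eps(a)=\varphi_\eps(Q_\eps(a))\,\psi_\eps(S[a])-\psi_\eps(Q_\eps(a))\,\varphi_\eps(S[a])
\]
is nonzero at $a=a_\eps$. The function $P_\eps$ is continuous and vanishes at every element that has sign $\eps$. By Lemma \ref{l:local} the product $P_1P_{-1}$ vanishes on the elements with finite spectrum, and by density it vanishes on $M$. But the restrictions of $P_1$ and $P_{-1}$ to the line $t\mapsto(1-t)a_1+ta_{-1}$ are nonzero polynomials in $t$, so their product is not identically zero. This contradiction proves the proposition.
\end{proof}

\subsection{Characterization of Hilbert isometries on JBW-algebras}

\begin{lemma}\label{l:lift}
If every element of $M$ has sign $1$, then there is a Jordan isomorphism $J\colon M\to N$ with $S[a]=[Ja]$ for all $a\in M$.
\end{lemma}

\begin{proof}
If $a$ is not a scalar, then the element $b$ in the definition of the sign is unique, because $[(b+te)^2]=[b^2]+2t[b]$ and $[b]\neq0$. Call it $Ja$, and put $J(te)=te$. For all $a\in M$ and $s,t\in\R$ we then have
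\begin{equation}\label{e:J}
[Ja]=S[a],\qquad[(Ja)^2]=S[a^2],\qquad J(sa+te)=sJa+te.
\end{equation}
The last equality is trivial when $sa$ is a scalar. Otherwise it follows from uniqueness, as $[(sJa+te)^2]=S[(sa+te)^2]$.

We claim that $J(a+c)=Ja+Jc$. If $[a]$ and $[c]$ are linearly dependent, this follows from the last equality in \eqref{e:J}. If they are independent, write
\[
J(a+c)=Ja+Jc+se,\qquad J(a-c)=Ja-Jc+te.
\]
Square these two equations, add them, and pass to $[N]$. By \eqref{e:J} the result is
\[
S[(a+c)^2+(a-c)^2]=S[2a^2+2c^2]+2sS[a+c]+2tS[a-c].
\]
Hence $s[a+c]+t[a-c]=0$, which forces $s=0$. So $J$ is linear. It is bijective, since it is unital and induces the bijection $S$.

Next, write $m(x)=\max\sigma(x)$. We show that $m(Ja)=m(a)$ for all $a\in M$. We may assume that $a$ is not a scalar and, after adding a multiple of $e$, that $a$ and $Ja$ are positive. Every positive $x$ satisfies
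\[
\vn{x^2}=\vn x\,\big(2m(x)-\vn x\big).
\]
By \eqref{e:J} we have $\vn{Ja}=\vn a\neq0$ and $\vn{(Ja)^2}=\vn{a^2}$, so indeed $m(Ja)=m(a)$.

Finally, $J(a^2)-(Ja)^2$ is a scalar by \eqref{e:J}, and it does not change when a multiple of $e$ is added to $a$. We may thus assume once more that $a$ and $Ja$ are positive. Then
\[
m(J(a^2))=m(a^2)=m(a)^2=m(Ja)^2=m((Ja)^2),
\]
so this scalar is zero. A linear map that preserves squares preserves the Jordan product.
\end{proof}

Applying Lemma \ref{l:lift} to $\eps S$, with $\eps$ as in Proposition \ref{p:sign}, we obtain the classification of the linear maps.

\begin{theorem}\label{t:variation}
Every bijective linear variation norm isometry $S\colon[M]\to[N]$ has the form $S[a]=\eps[Ja]$, where $\eps\in\{-1,1\}$ and $J\colon M\to N$ is a Jordan isomorphism.\qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
A map of the form \eqref{e:main} is composed of maps induced by order isomorphisms and possibly the inversion, so it is a bijective isometry. It sends $\ol e$ to $\ol{b^2}$, which gives the last assertion.

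Conversely, let $f$ be a bijective isometry, and choose $b\in N_+^\circ$ with $\ol{b^2}=f(\ol e)$. Let $g$ be $f$ followed by the isometry induced by $U_{b^{-1}}$. Then $g(\ol e)=\ol e$, so Proposition \ref{p:linear} and Theorem \ref{t:variation} give $\eps$ and $J$ such that
\[
g(\ol a)=\exp\big(\eps[J\log a]\big)=\ol{J(a^\eps)}\qquad(a\in M_+^\circ).
\]
Applying $U_b$ yields \eqref{e:main}.
\end{proof}

To conclude, we deduce the more general results \cite[Theorems 4.4 and 5.1]{RW}. For this we need one further standard fact: the bidual of a unital JB-algebra $A$ is a JBW-algebra that contains $A$ as a subalgebra with the same unit \cite[Corollary 2.50]{AS}.

\begin{corollary}
Theorems \ref{t:variation} and \ref{t:main} hold for arbitrary unital JB-algebras.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be unital JB-algebras, and let $S\colon[A]\to[B]$ be a bijective linear isometry. By \eqref{e:var} the variation norm is twice the quotient norm, so $[A]^{**}=[A^{**}]$ and $[B]^{**}=[B^{**}]$ canonically and isometrically. Theorem \ref{t:variation}, applied to $S^{**}$, gives a sign $\eps$ and a Jordan isomorphism $J\colon A^{**}\to B^{**}$ with $[Ja]=\eps S[a]$ for $a\in A$. Thus $J(A)\subseteq B+\R e=B$, and equality holds because $S$ is onto and $Je=e$. This extends Theorem \ref{t:variation}, which was the only place where the JBW hypothesis entered the proof of Theorem \ref{t:main}.
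\end{proof}

\end{document}
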